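\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}
\newproof{proof}{Proof}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of quantum integrable rational potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Combot's classification of the rational potentials for which the one dimensional Schr\"odinger equation is solvable by rigid functions at every energy. The reduction to four model equations is obtained by differentiating with respect to the energy, with no classification of pullbacks. The interpolation data, multiple points included, are then read from the termination of one classical series. No computer algebra is used.
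\end{abstract}

\end{frontmatter}

\section{Introduction}

This article concerns the equation
\begin{equation}\label{eq1}
\psi''+(V(z)+E)\psi=0,\qquad V\in\C(z),
\end{equation}
where $'=\partial_z$ and $E$ is the energy. Combot \cite{C} proposed a notion of solvability for \eqref{eq1} which, unlike that of \cite{AMW}, does not refer to a spectrum. It uses the rigid functions, recalled in Section~2.

\begin{defi}[\cite{C}]
The potential $V$ is quantum integrable if the solutions of \eqref{eq1} are rigid functions for every $E\in\C$.
\end{defi}

Let $\W(\mu,\nu,x)$ denote a solution of Whittaker's equation
$$\frac{d^2\W}{dx^2}+\Big(-\frac14+\frac{\mu}{x}+\frac{1/4-\nu^2}{x^2}\Big)\W=0,$$
and put $k=\sqrt{-E}$. There are four model potentials $V_0$, with $\nu\in\C$, listed here with the solutions $y$ of $y''+(V_0+E)y=0$.
$$\begin{array}{lll}
\text{Case 1:} & V_0=-z^2+(\frac14-4\nu^2)z^{-2}, & y=z^{-1/2}\W(E/4,\nu,z^2),\\[3pt]
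\text{Case 2:} & V_0=z^{-1}+(\frac14-\nu^2)z^{-2}, & y=\W(1/(2k),\nu,2kz),\\[3pt]
\text{Case 3:} & V_0=(\frac14-\nu^2)z^{-2}, & y=\W(0,\nu,2kz),\\[3pt]
\text{Case 4:} & V_0=z, & y=(z+E)^{-1/4}\W(0,\frac13,\frac{4i}{3}(z+E)^{3/2}).
\end{array}$$
We prove the two theorems of \cite{C}. The second is the main one.

\begin{thm}\label{thm1}
Let $V$ be quantum integrable. After an affine change of $z$ and the addition of a constant to $V$, there is a model such that, for generic $E$, the solutions of \eqref{eq1} are
\begin{equation}\label{eqpsi}
\psi=\frac{My+y'}{\sqrt{M^2-M'+V_0+E}},
\end{equation}
with $M\in\C(z,E)$, or $M=\infty$, which stands for $\psi=y$.
\end{thm}

We say that $M=a/b$, or the pair $(a,b)\in\C(z)[E]^2$, has \emph{type $n$} if $\deg_Ea\le n/2$ and $\deg_Eb\le(n-1)/2$. Type $0$ means $M=\infty$.

\begin{thm}\label{thm2}
A quantum integrable potential comes, through \eqref{eqpsi}, from one of the following functions $M$.
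\begin{enumerate}
\item[(i)] In case 1, the function of type $n$ which interpolates the values
$$-\partial_z\ln\Big(z^{2\epsilon_1\epsilon_2\nu+1/2}e^{-\epsilon_1z^2/2}\,{}_1F_1(-j,2\epsilon_1\epsilon_2\nu+1,\epsilon_1z^2)\Big)$$
at $n$ points $E=\epsilon_1(4j+2)+4\epsilon_2\nu$, with $j\in\N$ and $\epsilon_1,\epsilon_2=\pm1$.
\item[(ii)] In case 2, the function of type $n$ which interpolates the values
$$-\partial_z\ln\Big(z^{\epsilon\nu+1/2}e^{-\frac{z}{2\epsilon\nu+2j+1}}\,{}_1F_1\Big(-j,2\epsilon\nu+1,\frac{2z}{2\epsilon\nu+2j+1}\Big)\Big)$$
at $n$ points $E=-(2\epsilon\nu+2j+1)^{-2}$, with $j\in\N$ and $\epsilon=\pm1$.
\item[(iii)] In case 3, $M=\infty$.
\item[(iv)] In case 3 with $\nu=0$, the function of type $n$ such that
\begin{equation}\label{eqser}
M=-\partial_z\ln\Big(\sum_{i=0}^{n-1}D^iF\;E^{n-1-i}\Big)+O(E^n),\qquad D=-\partial_z^2-V_0,
\end{equation}
where $F=\sqrt z\,(P_1(z^2)+P_2(z^2)\ln z)$ and $P_1,P_2$ are polynomials with $\deg P_1=n-1$, $\deg P_2\le n/2-1$.
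\item[(v)] In case 3 with $\nu=1/2$, the function of type $n$ given by \eqref{eqser}, where $F$ is a polynomial of degree $2n-1$ or $2n-2$.
\item[(vi)] In case 4, $M=\infty$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks}\\
As in \cite{C}, two points in (i) or (ii) may coincide, and $M$ is then the limit of the interpolants for nearby values of $\nu$. When its second parameter is singular, ${}_1F_1(-j,\alpha+1,x)$ is read as the Laguerre polynomial $L_j^{(\alpha)}(x)$, to which it is otherwise proportional.\\
In case 1 the function called $M$ in \cite{C} is our $M-1/(2z)$, which has the same type.\\
We have corrected two misprints of the arXiv statement, namely the sign of the exponential in (i) and the factor $\sqrt z$ in (iv). Both appear correctly in the proofs of \cite{C}.\\

The only earlier proof we know is that of \cite{C}. It shows that the argument $f$ of the Whittaker function has a rational square, lists the possible shapes of $f$, and goes through the growth rates of $V$ and the solvable Galois groups. It then treats double and triple interpolation points by two computer-generated identities, and the case $\nu=0$ by an induction on valuations.

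Three observations replace these steps.
\begin{itemize}
\item If the parameter $\mu$ depends on $E$, then $f$ is determined by its poles. If it does not, differentiation in $E$ gives a \emph{linear} equation with a rational solution, and this equation controls the singularities of $V$.
\item At an interpolation point of any multiplicity, the series ${}_2F_0$ at infinity must terminate. This gives the points, their multiplicities and the values at once.
\item The bound on $\deg P_2$ in (iv) is the vanishing of one Wronskian.
\end{itemize}

The tools are classical. The congruence for $M$ in Section~4.1 and the use of the iterates $D^iF$ come from \cite{C}. Proposition~\ref{prop1} is the Goursat--Kolchin argument \cite{Ko}. Locating the poles of a pullback by exponential parts is the method of \cite{BL,HY}. The operator $\cL$ below is familiar from the KdV hierarchy \cite{GD} and from isomonodromy \cite{JM}. Lemma~\ref{lemrem} is a scalar form of Birkhoff's reduction \cite{B}, proved by Schlesinger transformations. The Liouvillian case is known in substance from the theory of rational KdV potentials \cite{AMM}. Termination of ${}_2F_0$ at a simple point is the usual reducibility criterion for Whittaker's equation. The Darboux step of Section~4.3 is used in \cite{DG,O,GGM}. These three works, and recently \cite{GM}, classify related operators starting from bispectrality, trivial monodromy or polynomial eigenfunctions. We use none of their classification results, and no result of \cite{C}.

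Section~2 sets up the problem, Section~3 proves Theorem~\ref{thm1}, and Section~4 proves Theorem~\ref{thm2}.

\section{Quantum integrability of rational potentials}

\subsection{Rigid functions}

\begin{defi}\label{defrigid}
A function is rigid if it lies in the differential field generated by the functions $y\circ g$, where $g$ is algebraic and nonconstant, and $y$ solves Whittaker's equation, or a Fuchsian equation of any order, or a linear equation over $\C(z)$ of any order whose solutions are all Liouvillian.
\end{defi}

In \cite{C} the generators are the solutions of certain Fuchsian operators, called Galois rigid, and of their confluences. The proof given there uses those of order two: the equation of Gauss, its confluent forms, and Liouvillian equations. Definition~\ref{defrigid} contains all of them, and enlarging the field only strengthens the theorems. Confluence in higher order is described only informally in \cite{C}. The Appendix shows that nothing changes if one adds the irregular operators of any order that are rigid in the sense of Katz, or Galois rigid in the cohomological sense.

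\subsection{Gauge transformations}

Let $K$ be an algebraic closure of $\C(E)$ and $\Omega$ an algebraic closure of $K(z)$. The derivations $\partial_z$ and $\partial_E$ extend to $\Omega$ and commute. For $Q\in\Omega$, write $[Q]$ for the equation $y''+Qy=0$. We call it \emph{irreducible} if the Riccati equation $u'+u^2+Q=0$ has no solution in $\Omega$.

A \emph{gauge transformation} from $[Q_0]$ to $[Q]$ is a nonzero pair $(a,b)\in\Omega^2$ such that $y\mapsto ay+by'$ sends solutions to solutions. This means
\begin{equation}\label{eqG}
2a'+b''+(Q-Q_0)b=0,\qquad a''-2Q_0b'-Q_0'b+(Q-Q_0)a=0.
\end{equation}
Its determinant
$$\Delta(a,b)=a^2+ab'-a'b+Q_0b^2$$
is a ratio of Wronskians, so it lies in $K$. We write $Q\sim Q_0$ if there is a gauge transformation with $\Delta\ne0$.

If one of the two equations is irreducible, a gauge transformation is invertible, and by Schur's lemma it is unique up to a factor in $K^*$. If moreover $Q,Q_0\in K(z)$, then $\mathrm{Gal}(\Omega/K(z))$ multiplies $(a,b)$ by constants, which are $\pm1$ because $\Delta$ is fixed. Hence in this situation
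\begin{equation}\label{eqsqrt}
a,b\in\sqrt r\,K(z)\quad\text{for some } r\in K(z)^*.
\end{equation}

For $\mu,\nu\in K$ and $f\in\Omega\setminus K$, the functions $f'^{-1/2}\W(\mu,\nu,f)$ solve $[Q_f]$, where
$$Q_f=f'^2\Big(-\frac14+\frac\mu f+\frac{1/4-\nu^2}{f^2}\Big)+\frac12\{f,z\}$$
and $\{f,z\}$ is the Schwarzian derivative. The change $(f,\mu)\to(-f,-\mu)$ preserves $Q_f$.

\subsection{A generic energy}

\begin{prop}\label{prop1}
If $V$ is quantum integrable and $[V+E]$ is irreducible, then $V+E\sim Q_f$ for some $\mu,\nu,f$.
\end{prop}

\begin{proof}
Choose $E_0\in\C$ transcendental over the field generated by the coefficients of $V$. There is a field isomorphism $\C\to K$ which fixes these coefficients and sends $E_0$ to $E$. So it suffices to prove the statement for $[V+E_0]$ over $\overline{\C(z)}$.

The solutions lie in the Picard--Vessiot extension of finitely many pulled back equations of Definition~\ref{defrigid}. Its Galois group $G$ over $\overline{\C(z)}$ is connected (see \cite{PS} for differential Galois theory). Proper connected subgroups of $SL_2$ fix a line, so $G$ acts on the solutions of $[V+E_0]$ through all of $SL_2$. Let $\pi:G\to PSL_2$ be the resulting surjection, and let $N_i$ be the subgroup acting trivially on the $i$-th equation.

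As $PSL_2$ is simple, $\pi(N_i)$ is trivial or everything. If it were everything for all $i$, the iterated commutator $[N_1,[N_2,\dots]]\subset\bigcap N_i=1$ would map onto $PSL_2$. So $\pi$ factors through the Galois group of one of the equations. That equation is not Liouvillian. It is not Fuchsian either, because its Picard--Vessiot extension contains the squares of the solutions of $[V+E_0]$, which are irregular at infinity. It is therefore some $[Q_f]$, with group $SL_2$.

Automorphisms of $PSL_2$ are inner, so the two representations $G\to SL_2$ are conjugate up to a character with values $\pm1$. This character is trivial since $G$ is connected. Thus $V+E_0\sim Q_f$.\qed
\end{proof}

\section{Rigid eigenfunctions}

If $V$ is bounded at infinity, we assume $V(\infty)=0$. The irregular points of \eqref{eq1} are $\infty$ and the poles of $V$ of order at least $3$. Points of $K\setminus\C$ are called \emph{mobile}; they are ordinary points of \eqref{eq1}. At a point $p$ we use the parameter $s=z-p$, or $s=1/z$ if $p=\infty$. A \emph{place} above $p$ is an embedding of $\Omega$ into the Puiseux series in $s$. A finite point is \emph{removable} for an equation if all its formal solutions lie in $s^eK((s))$ for a single $e$.

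\subsection{Asymptotic analysis}

\begin{lem}\label{lemloc}
If $V+E\sim Q_f$, then $\nu\in\C$, and the poles of $f$ are the places above the irregular points. At each of them, for one choice of the square root and some $\alpha\in\Q$,
\begin{equation}\label{eqloc}
\tfrac12f-\mu\ln f=\int\sqrt{-V-E}\,dz+\alpha\ln s+O(1).
\end{equation}
\end{lem}

\begin{proof}
Consider, at a place, the formal solutions $\exp\int u$ with $u$ a Puiseux series. A gauge transformation multiplies such a solution by the Puiseux series $a+bu$, so both equations have the same ones up to Puiseux factors. For \eqref{eq1} they are $\exp(\pm\int\sqrt{-V-E}\,dz)$ at an irregular point, and powers $s^\theta$ with $\theta\in\C$ elsewhere. For $[Q_f]$ they are $e^{\mp f/2}f^{\pm\mu}$ at a pole of $f$, one or both of $f^{\pm\nu}$ at a zero, and $1$ elsewhere. Comparing the two lists gives the lemma, since $f$ has a zero.\qed
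\end{proof}

Products of two solutions of \eqref{eq1} are killed by the operator
$$\cL B=\tfrac12B'''+2(V+E)B'+V'B.$$

\begin{lem}\label{lemB}
Let $c\in\{0,1\}$ and $B\in\Omega^*$, with $\cL B=c$ and $B^2\in\C(z,E)$. Then $B=P/q$ with $q\in K$ and $P\in\C(z)[E]$, and the leading coefficient of $P$ is a polynomial in $z$ of degree at most $c$. In particular $B(\infty)\neq0$, and $B$ has at most $c$ zeros in $\C$, counted with multiplicity.
\end{lem}

\begin{proof}
At a mobile point $B$ is a power series. So the irreducible factors of $B^2$ involving both $z$ and $E$ have even nonnegative exponents, and $B=P/q$ with $q\in K$, $P\in\sqrt r\,\C[z,E]$ and $r\in\C(z)$. Write $P=P_0E^d+\cdots$. Then $cq=\cL P=2P_0'E^{d+1}+\cdots$, so $P_0'$ is a constant, which is zero if $c=0$. Thus $P_0$ is a polynomial and $\sqrt r$ is rational. Finally, the order of $B$ at a point of $\C\cup\{\infty\}$ is at most that of $P_0$.\qed
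\end{proof}

\begin{lem}\label{lemrem}
Let $Q\in K(z)$ with $[Q]$ irreducible. Suppose that $[Q]$ has formal solutions $e^{\pm kz}z^{d_\pm}(1+O(1/z))$ at infinity, that $0$ is at worst a regular singular point, and that every $p\in K^*$ is removable. Then $Q\sim Q_f$ with $f=2kz$, for some $\mu,\nu$.
\end{lem}

\begin{proof}
Choose a product $\rho$ of integer or half-integer powers of factors $z-p$ such that $\rho\psi$ is a power series at each $p\in K^*$, for every solution $\psi$. Consider all nonzero expressions $\phi=\rho(a\psi+b\psi')$, with $a,b\in K(z)$, having the same property. By irreducibility, the Wronskian $W$ of such a $\phi$ is a nonzero Laurent polynomial. Choose $\phi$ so that the number $\deg W-\mathrm{ord}_0W$ of its zeros in $K^*$ is least.

Suppose $W(p)=0$ with $p\ne0$. We cannot have $\phi(p)=0$ for all $\psi$, since $\phi/(z-p)$ would have fewer zeros. So there is $\lambda\in K$ with $p\phi'(p)=\lambda\phi(p)$ for all $\psi$, and
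$$\tilde\phi=\frac{z\phi'-\lambda\phi}{z-p}-k\phi$$
is again one of our expressions. If $d_\pm$ now denote the exponents of $\phi$ at infinity, then $\deg W=d_++d_-$. Passing to $\tilde\phi$ lowers $d_+$ and preserves $d_-$. By Fuchs' criterion, $(\tilde\phi,z\tilde\phi')$ is obtained from $(\phi,z\phi')$ by a matrix regular at $0$, so $\mathrm{ord}_0W$ does not decrease. This contradicts minimality.

Hence $W$ is a monomial. Then $\phi/\sqrt W$ solves an equation $[\tilde Q]$, where $\tilde Q\in K(z)$ is regular on $K^*$, has at most a double pole at $0$, and tends to $-k^2$ at infinity. Such a $\tilde Q$ is of the form $Q_{2kz}$.\qed
\end{proof}

\subsection{Whittaker pullbacks}

Here $[V+E]$ is irreducible and $V+E\sim Q_f$. We freely make the normalisations allowed in Theorem~\ref{thm1}.

\begin{prop}\label{prop2}
If $\mu\notin\C$, then either $f=z^2$ and $\mu=E/4$, or $V(\infty)=0$ and $f=2kz$.
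\end{prop}

\begin{proof}
By \eqref{eqloc}, the residue of $\sqrt{-V-E}\,dz$ depends on $E$ at every irregular point. This happens only at infinity, and only if $V$ has degree $2$ or $-1$ there. So $\infty$ is the only irregular point, and we may assume $V=-z^2+O(1)$ or $V=1/z+O(z^{-2})$. Accordingly
$$\int\sqrt{-V-E}\,dz=\tfrac12f_0-\mu_0\ln f_0+O(1),$$
where $(f_0,\mu_0)$ is $(z^2,E/4+\text{const})$ or $(2kz,1/(2k))$. At each pole of $f$, \eqref{eqloc} gives $f=\pm f_0+O(1)$ and $\mu\in\pm\mu_0+\Q$, with the same sign. As $\mu_0\notin\Q$, this sign is the same at all poles, and we may take it to be $+$. Then $f-f_0$ has no pole, so $f=f_0+c$ with $c\in K$.

The zeros of $f$ are not mobile. Indeed, a mobile zero would be simple, and removable for $[Q_f]$ by \eqref{eqsqrt}. Then $2\nu$ would be a nonzero integer, say positive, and Whittaker's equation would have a solution $e^{-x/2}x^{1/2-\nu}\sum c_ix^i$ with $c_0=1$. But the recurrence $i(i-2\nu)c_i=(i-\frac12-\nu-\mu)c_{i-1}$ fails at $i=2\nu$, because $\mu\notin\C$.

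If $f_0=2kz$, a translation now gives $f=2kz$. If $f_0=z^2$, then $c\in\C$, and we add a constant to $V$ so that $\mu=E/4$. Suppose $c\ne0$. Then $V+E-Q_f$ has degree $1$ in $E$. Expand $a,b$ in Puiseux series in $1/E$; the derivation $\partial_z$ does not raise their degrees. The first equation \eqref{eqG} gives $\deg_Eb\le\deg_Ea-1$. In the second, the last term then has larger degree than all the others, which is absurd. So $c=0$.\qed
\end{proof}

\begin{prop}\label{prop3}
If $\mu\in\C$, then either $V=z$, or $V(\infty)=0$ and $V+E\sim Q_{2kz}$ for some new values of $\mu,\nu$.
\end{prop}

\begin{proof}
Write Whittaker's equation as a system $dY/dx=A(x)Y$. As $\mu,\nu\in\C$, the matrix $A$ does not involve $E$, so the systems $\partial_zY=f'A(f)Y$ and $\partial_EY=(\partial_Ef)A(f)Y$ are compatible. After the gauge transformation, \eqref{eq1} is therefore compatible with a relation $\partial_E\psi=C\psi+B\psi'$, where $B,C\in\Omega$. Differentiating \eqref{eq1} in $E$, we find $2C'+B''=0$ and
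\begin{equation}\label{eqB}
\cL B=1.
\end{equation}
Averaging $B$ over its conjugates, we may assume $B\in\C(z,E)$. Lemma~\ref{lemB} gives $B=P/q$, with $q=\cL P\in\C[E]$. We cancel the common factors of $P$ and $q$.

Suppose first that $V\sim vz^N$ at infinity with $N\ge1$. If $R\sim\beta z^j$, then
$$\cL R\sim v\beta(2j+N)z^{j+N-1}\qquad\text{provided } 2j+N\ne0.$$
For $R=B$ we have $j\ge0$, so $N=1$ and $j=0$. We scale so that $v=1$, and then $B(\infty)=1$. Since $2j+1$ never vanishes, $\cL$ kills no nonzero rational function, for any value of $E$. At a root $E_0$ of $q$ it would kill $P(z,E_0)$, so $q$ is constant. Thus $B$ is a polynomial in $E$, its leading coefficient is a polynomial in $z$, and $B(\infty)=1$. This forces $B=1$, and \eqref{eqB} reads $V'=1$.

Suppose now that $V(\infty)=0$. After a translation, $B$ has no zero in $\C^*$ and at most a simple zero at $0$. Let $p$ be a pole of $V$, with $V\sim vs^{-m}$ and $B\sim\beta s^j$, so that $j\le1$. If $m\ge3$, then $\cL B\sim v\beta(2j-m)s^{j-m-1}$ has a pole, contrary to \eqref{eqB}. So $p$ is regular singular, and there is a solution $y=s^\theta(1+\cdots)$ with $\theta\in\C$ and $\mathrm{Re}\,\theta\ge\frac12$. By \eqref{eqB},
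$$\partial_Ey-By'+\tfrac12B'y$$
is also a solution, and it lies in $s^\theta K((s))$. If $p\ne0$, then $j\le0$, and its leading term is $\beta(j/2-\theta)s^{\theta+j-1}\neq0$. It is then independent of $y$, so $p$ is removable. Lemma~\ref{lemrem} concludes.\qed
\end{proof}

\subsection{The Liouvillian case}

\begin{prop}\label{prop4}
If $[V+E]$ is not irreducible, there is a gauge transformation from $[E]$ to $[V+E]$ satisfying \eqref{eqsqrt}.
\end{prop}

\begin{proof}
Let $u\in\Omega$ solve $u'+u^2+V+E=0$. Then $u\notin\C(z,E)$, because $u^2$ would have even degree in $E$. At infinity the Riccati equation has only two Puiseux solutions. So $u$ has exactly one other conjugate $\tilde u$ over $\C(z,E)$. The function $R=1/(u-\tilde u)$ satisfies $R^2\in\C(z,E)$ and $R'/R=u+\tilde u$. It is thus a product of two solutions, and $\cL R=0$.

By Lemma~\ref{lemB}, $R$ lies in $K(z)$, as then do $u$ and $\tilde u$. Moreover $1/R$ is bounded at infinity and has only mobile poles. At an ordinary point, a pole of a Riccati solution is simple with residue $1$. Hence $u-\tilde u=2\kappa+g'/g$ with $\kappa\in K$ and $g\in K(z)$, and \eqref{eq1} has the solutions $\sqrt{Rg}\,e^{\kappa z}$ and $\sqrt{R/g}\,e^{-\kappa z}$. It follows that $V+E\to-\kappa^2$ at infinity, so $\kappa^2=-E$. Define $a,b$ by $a+\kappa b=\sqrt{Rg}$ and $a-\kappa b=\sqrt{Rg}/g$.\qed
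\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

First we adjust $\mu$ when $f=2kz$. We may assume $V=c/z+O(z^{-2})$ with $c\in\{0,1\}$. At infinity, \eqref{eq1} and $[Q_f]$ have the solutions $e^{-kz}z^{c/(2k)}$ and $e^{-kz}z^{\mu}$, up to Laurent series. So $\mu-c/(2k)\in\frac12\Z$ by \eqref{eqsqrt}. The function $h=e^{x/2}x^{-1/2-\nu}\W$ solves Kummer's equation
$$xh_{xx}+(1+2\nu-x)h_x-(\tfrac12+\nu-\mu)h=0,$$
and $h_x$ solves the same equation for $(\mu-\frac12,\nu+\frac12)$. By irreducibility this step can be made in both directions, so we may take $\mu=c/(2k)$. Also $\nu\in\C$ by Lemma~\ref{lemloc}.

Propositions \ref{prop1} to \ref{prop4} now show that either $V=z$, or there is a gauge transformation $(a,b)$ satisfying \eqref{eqsqrt} from $[V_0+E]$ to $[V+E]$, where $V_0$ is a model of case 1, 2 or 3.

The linear system \eqref{eqG} is regular at mobile points, so $a,b$ have no mobile pole or branch point. We may thus take $r\in\C(z)$, and $a,b\in\sqrt r\,(K\otimes_\C\C(z))$. Apply a $\C(E)$-linear form $K\to\C(E)$ which does not kill $(a,b)$, and clear denominators. This gives a nonzero solution of \eqref{eqG} with $a,b\in\sqrt r\,\C(z)[E]$. For any nonzero pair of polynomials in $E$,
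\begin{equation}\label{eqdeg}
\deg_E\Delta(a,b)=\max(2\deg_Ea,\;2\deg_Eb+1),
\end{equation}
and the leading coefficient of $\Delta$ is the square of that of $a$ or of $b$. Since $\Delta$ does not depend on $z$, the root $\sqrt r$ is rational. So
\begin{equation}\label{eqpol}
a,b\in\C(z)[E],\qquad w:=\Delta(a,b)\in\C[E]\setminus\{0\}.
\end{equation}
For $M=a/b$ we have $w=b^2(M^2-M'+V_0+E)$, which gives \eqref{eqpsi}.\qed

\section{Classification of integrable potentials}

Case 4 arose only for $V=z$, which is item (vi). In the other cases, choose a gauge transformation \eqref{eqpol} with $n=\deg w$ minimal. By \eqref{eqdeg} it has type $n$. If $n=0$, then $M=\infty$ and $V=V_0$.

\subsection{Interpolation}

Let $E_0$ be a root of $w$. If $b$ vanished at $E=E_0$, then so would $a$, by the formula for $\Delta$, and we could divide both by $E-E_0$. So $b$ is invertible modulo $w$, and
\begin{equation}\label{eqric}
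M^2-M'+V_0+E\equiv0\pmod w.
\end{equation}
The next lemma shows that $M$ is determined by its class modulo $w$.

\begin{lem}\label{lemint}
Let $w\in\C[E]$ have degree $n$, and let $m\in\C(z)[E]/(w)$ solve \eqref{eqric}. The pairs of type $n$ with $a\equiv mb \pmod w$ form a line over $\C(z)$.
\end{lem}

\begin{proof}
There are $n$ linear equations in $n+1$ unknowns. For a nonzero solution, $w$ divides $\Delta(a,b)$. By \eqref{eqdeg}, the coefficient of $E^{n/2}$ in $a$ (for $n$ even), or of $E^{(n-1)/2}$ in $b$ (for $n$ odd), is then nonzero. So the solution space has dimension one.\qed
\end{proof}

\begin{rem}
Conversely, every such $m$ gives a potential. By the proof just given, we can scale $(a,b)$ so that $\Delta=w$. A common factor of $a,b$ would have a root $E_0\in\C$. Dividing by $E-E_0$ would give a determinant of degree $n-2$ divisible by $w/(E-E_0)$, so $a,b$ are coprime. The functions $ay+by'$ have constant Wronskian, hence solve some $[Q]$. By \eqref{eqG}, $Q-Q_0$ is a polynomial in $E$, and the degree comparison ending the proof of Proposition~\ref{prop2} shows that it does not involve $E$.
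\end{rem}

It remains to find the solutions of \eqref{eqric} at a root $E_0$ of multiplicity $l$. In case 2 we have $E_0\ne0$, because no rational function satisfies $M^2-M'\sim-1/z$ at infinity. In case 3 we assume $E_0\neq0$ for now. By \eqref{eqric}, as $z\to\infty$, we have $M(z,E_0)\sim\epsilon_1z$ with $\epsilon_1=\pm1$ in case 1, and $M(z,E_0)\to k_0$ with $k_0^2=-E_0$ otherwise. Take the branch of $k$ with $k(E_0)=k_0$. In cases 1, 2, 3 respectively, put
$$(x,\mu)=(\epsilon_1z^2,\;\epsilon_1E/4),\qquad(2kz,\;1/(2k)),\qquad(2kz,\;0).$$
The model has the classical formal solution
$$y_\infty=x'^{-1/2}e^{-x/2}x^\mu S,\qquad S=\sum_{i\ge0}\frac{c_i}{(-x)^{i}},\qquad c_i=\frac{(\frac12-\mu+\nu)_i\,(\frac12-\mu-\nu)_i}{i!}.$$

\begin{lem}\label{lemterm}
Modulo $(E-E_0)^l$, we have $M\equiv-y_\infty'/y_\infty$, and $c_i\equiv0$ for large $i$.
\end{lem}

\begin{proof}
Work with Laurent series in $1/z$ over $\C[E]/(E-E_0)^l$. Both $M$ and $M_\infty=-y_\infty'/y_\infty$ solve the Riccati equation, so $\delta=M-M_\infty$ satisfies $\delta'=(M+M_\infty)\delta$. If $\delta\ne0$, its first nonzero coefficient in powers of $E-E_0$ has logarithmic derivative $(M+M_\infty)(z,E_0)\sim x'$. This is impossible, as the logarithmic derivative of a Laurent series is $O(1/z)$.

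So $S'/S$ has rational coefficients, and $S$ converges for large $z$. Now $c_{i+1}$ is obtained from $c_i$ by multiplying by $(i+\frac12-\mu+\nu)(i+\frac12-\mu-\nu)/(i+1)$. For large $i$ this is a unit, whose value at $E_0$ tends to infinity with $i$. Unless the $c_i$ eventually vanish, their lowest order terms in $E-E_0$ grow faster than any geometric sequence, and $S$ diverges.\qed
\end{proof}

\subsection{Cases 1 and 2}

Here $\mu$ is a local coordinate at $E_0$. For large $i$, the order of $c_i$ at $E_0$ is therefore the number of \emph{labels} $(\epsilon,j)\in\{\pm1\}\times\N$ such that
\begin{equation}\label{eqlabel}
\mu(E_0)=\epsilon\nu+j+\tfrac12.
\end{equation}
There is at most one label of each sign. By Lemma~\ref{lemterm}, we can attach $l$ distinct labels to $E_0$; in particular $l\le2$. Solving \eqref{eqlabel} for $E_0$ gives the points of (i), with $\epsilon_2=\epsilon_1\epsilon$, and those of (ii). At such a point $x^\mu S$ is proportional to $x^{\epsilon\nu+1/2}L_j^{(2\epsilon\nu)}(x)$, so $M(z,E_0)=-y_\infty'/y_\infty$ is the stated value. This proves (i) and (ii) when the roots of $w$ are simple.

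In general, move $\nu$ to a nearby value $\tilde\nu$ and keep the labels. They define $n$ points, holomorphic in $\tilde\nu$ and distinct for $\tilde\nu\ne\nu$. The values prescribed at the points near $E_0$ are values of a single function of $(E,\tilde\nu)$, holomorphic for generic $z$. This function is $-y_\infty'/y_\infty$, with $S$ truncated at a large order. For two merging points, replace one of the two linear conditions on $(a,b)$ by their divided difference. The linear system is then continuous in $\tilde\nu$. At $\tilde\nu=\nu$ it becomes $a\equiv Mb\pmod w$ by Lemma~\ref{lemterm}, and it has full rank by Lemma~\ref{lemint}. By Cramer's rule, $M$ is the limit of the interpolants.

\subsection{Case 3}

We use one Darboux step. If $u\in\C(z)$ solves $u'+u^2+V_0+E_0=0$, then $y=\tilde y'+u\tilde y$ is a gauge transformation from $[V_0+2u'+E]$ to $[V_0+E]$. Its determinant is $E-E_0$, and $y'-uy=(E_0-E)\tilde y$. If $w(E_0)=0$ and $u=-M(z,E_0)$, then
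$$ay+by'=(a+bu)y+b(y'-uy)$$
is divisible by $E-E_0$. The quotient is a gauge transformation \eqref{eqpol} of type $n-1$, starting from the potential $V_0+2u'$.

For $E_0=0$ and $u=(\frac12\pm\nu)/z$, this potential is the model with parameter $\nu\pm1$. In particular we may shift $\nu$ by any integer before minimising $n$.\\

\noindent\textbf{Case $2\nu\notin\Z$}

Minimise $n$ over all these shifts. No $c_i$ vanishes, so $w$ has no nonzero root by Lemma~\ref{lemterm}. At $E_0=0$ the solutions of the model are the combinations of $z^{1/2\pm\nu}$, so the only rational $u$ are $(\frac12\pm\nu)/z$. A root at $0$ would thus contradict minimality. Hence $n=0$, which is (iii).\\

\noindent\textbf{Case $2\nu\in\Z$}

We take $\nu=0$ or $\nu=\frac12$, and $n\geq1$. If $\nu=0$, no $c_i$ vanishes, so $w$ has no nonzero root. If $\nu=\frac12$, then $S=1$. At a nonzero root $u$ would be constant, and the Darboux step would lower $n$ without changing $V_0$. So in both cases we may take $w=E^n$.

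Write $Y=\exp(-\int M\,dz)=\sum_{i<n}Y_iE^i$ modulo $E^n$. The congruence \eqref{eqric} says that $DY=EY$, that is, $DY_0=0$ and $DY_i=Y_{i-1}$. With $F=Y_{n-1}$ this gives \eqref{eqser}, together with
$$D^nF=0,\qquad D^{n-1}F\ne0.$$
For $\nu=\frac12$ we have $D=-\partial_z^2$, so $F$ is a polynomial of degree $2n-1$ or $2n-2$. This is (v).

For $\nu=0$ we have $Dz^{1/2+2j}=-4j^2z^{1/2+2(j-1)}$. From this identity and its derivative in $j$, the kernel of $D^n$ consists of the functions $F=\sqrt z\,(P_1(z^2)+P_2(z^2)\ln z)$ with $\deg P_1,\deg P_2\le n-1$. Write $Y=X+Z\ln z$, with $X,Z\in\sqrt z\,\C[z^2][E]$. Then $Z$ also solves $DZ=EZ$, and $Z=\sqrt z\,(\beta(E)+O(z^2))$, where $\beta$ vanishes to order $n-1-\deg P_2$ at $E=0$ (or $\beta=0$ if $P_2=0$).

A turn around $0$ sends $Y$ to $-(Y+2\pi iZ)$. So $Y'/Y$ is single valued exactly when the Wronskian $ZY'-Z'Y$ vanishes modulo $E^n$. This Wronskian is constant in $z$, and letting $z\to0$ shows that it equals $\beta^2$. Hence $2(n-1-\deg P_2)\ge n$, that is, $\deg P_2\le n/2-1$. Finally $D^{n-1}F\ne0$ forces $\deg P_1=n-1$. This is (iv), and Theorem~\ref{thm2} is proved.\qed

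\section{Example}

We illustrate Lemma~\ref{lemterm} at a double point. Take case 2 with $\nu=\frac12$, so that $V_0=1/z$. The value $\mu=1$, that is $E_0=-\frac14$, has the two labels $(+1,0)$ and $(-1,1)$. Modulo $(\mu-1)^2$ we have $S\equiv1-(\mu-1)/z$ and $\mu-1\equiv2(E+\frac14)$. With $t=z^2+2z+2$, the function of type $2$ is therefore
$$M=\frac12-\frac1z-\Big(E+\frac14\Big)\frac{t}{z^2}.$$
The pair $b=z^2/t$, $a=Mb$ has determinant $(E+\frac14)^2$, and the first equation \eqref{eqG} gives
$$V=\frac1z-\frac4t+\frac8{t^2}.$$
This is the fusion potential of \cite{C}.

\section{Conclusion}

The proof uses integrability at a single transcendental energy, and it allows arbitrary Fuchsian and Liouvillian equations as building blocks. It also bears on the question, raised at the end of \cite{C}, of which rational potentials are isomonodromic in $E$. In Proposition~\ref{prop3} the pullback served only to produce a rational solution of the deformation equation \eqref{eqB}. For $V=c/z+O(z^{-2})$, the coefficient of $1/z$ in \eqref{eqB} gives $c=0$. So every rational potential for which \eqref{eqB} has a rational solution belongs to case 3 or case 4.

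\appendix
\section*{Appendix}

We show that irregular rigid operators of higher order give no new potentials. This is not needed for the theorems under Definition~\ref{defrigid}.

Let $\mathcal N$ be an irreducible connection on an open subset of $\mathbb P^1$. Let $\mathfrak g\subset\mathrm{End}\,\mathcal N$ be the subconnection given by the Lie algebra of its Galois group, and let $j_{!*}$ denote the middle extension. Following \cite{FG}, call $\mathcal N$ cohomologically Galois rigid if $H^1(\mathbb P^1,j_{!*}\mathfrak g)=0$. Since $\mathfrak g$ is a direct summand of $\mathrm{End}\,\mathcal N$, this includes the connections that are rigid in the sense of Katz, which satisfy $H^1(\mathbb P^1,j_{!*}\mathrm{End}\,\mathcal N)=0$ \cite{BE}.

\begin{prop}
Proposition~\ref{prop1}, and hence both theorems, remain true if Definition~\ref{defrigid} also allows all operators whose irreducible factors are cohomologically Galois rigid.
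\end{prop}

\begin{proof}
In the proof of Proposition~\ref{prop1}, $\pi$ kills unipotent normal subgroups, so each operator may be replaced by its irreducible factors. The only new possibility is that $\pi$ factors through a pullback of some $\mathcal N$ as above. It then corresponds to an ideal $\mathfrak s\simeq\mathfrak{sl}_2$ of the reductive Lie algebra $\mathfrak g$.

The stabiliser of $\mathfrak s$ defines a finite cover $X\to\mathbb P^1$, of genus $g$, on which $\mathfrak s$ is an irreducible connection of rank $3$. Its direct image is a direct summand of $\mathfrak g$, so $j_{!*}\mathfrak s$ has no cohomology on $X$. By Tsen's theorem, $\mathfrak s$ is the adjoint of a second order equation $[Q]$ on $X$. Equation \eqref{eq1} is equivalent to a pullback of $[Q]$, so $[Q]$ has an irregular point. It suffices to show that $[Q]$ is equivalent to a Whittaker pullback.

The Euler--Poincar\'e formula \cite[\S2.9]{Ka} reads
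$$6-6g=\sum_p\delta_p,\qquad\delta_p=\mathrm{irr}_p(\mathfrak s)+3-h_p,$$
where $h_p$ is the dimension of the space of formal Laurent horizontal sections of $\mathfrak s$ at $p$. We have $\delta_p=0$ at a removable point of $[Q]$, and $\delta_p=2$ at any other regular singular point. At an irregular point with exponential parts of degree $m$, we have $\delta_p=2m+2$ if $m\in\Z$, and $\delta_p=2m+3$ otherwise. So $g=0$, and there is exactly one irregular point, which we place at infinity. Two possibilities remain.

In the first, $m=1$ or $\frac12$, and there is exactly one other nonremovable point, which we place at $0$. Then Lemma~\ref{lemrem} applies, over $\C$ in place of $K$, after the substitution $z\to z^2$ if $m=\frac12$.

In the second, $m=2$ or $\frac32$, and all finite points are removable. We repeat the proof of Lemma~\ref{lemrem} with all finite points allowed and
$$\tilde\phi=\frac{\phi'-\lambda\phi}{z-p}-\kappa\phi.$$
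Here $\lambda=\phi'(p)/\phi(p)$, and $\kappa$ is the limit of $\phi'/(z\phi)$ for one of the two formal solutions at infinity. The Wronskian is a polynomial, and this step lowers its degree. We end with an equation $[\tilde Q]$ where $\tilde Q$ is a polynomial of degree $2$ or $1$. This is Weber's or Airy's equation, and both are Whittaker pullbacks.\qed
\end{proof}

\end{document}
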